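# Many-server diffusion limits with abandonment hold uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, He and Tezcan proved diffusion limits on bounded time intervals for critically loaded G/Ph/n+GI queues and overloaded G/Ph/n+M queues. We show that the critical limit holds uniformly over all times and in steady state. Service times need only have a density with a mild tail bound. Patience distributions are arbitrary and may depend on $n$, subject to a necessary stability condition. In overload we obtain explicit Gaussian steady-state limits with general service and patience times. The main tool is a pathwise bound on the number of idle servers that does not depend on the abandonment mechanism.

## 1. Known results and what is new

**Bounded time intervals.** The critical limit of Dai, He and Tezcan [1] was obtained for general service times by Mandelbaum and Momčilović [3], building on Reed [2]. Patience distributions depending on $n$ were treated by Reed and Tezcan [4] for exponential service and by Katsuda [5] for phase-type service. Huang, Zhang and Zhang [6] allow general service, assuming $\sqrt nF_n(x/\sqrt n)\to f(x)$ with $f$ locally Lipschitz. For overload, see Liu and Whitt [7] and Aras, Chen and Liu [8].

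**Steady state.** The best diffusion-scale results I know of require exponential patience, exponential service, or no abandonment.

- Dai, Dieker and Gao [9] proved convergence for GI/Ph/n+M. Braverman and Dai [10] gave a rate for M/Ph/n+M.
- Zeltyn and Mandelbaum [11] treated M/M/n+GI by exact formulas.
- For GI/GI/n, Gamarnik and Goldberg [12] proved tightness. Aghajani and Ramanan [13] proved convergence under a bounded smooth hazard rate, $3+\varepsilon$ moments and further smoothness.

For G/Ph/n+GI, the invariant law of the limit diffusion is used as an approximation and computed in [14, 15]. When both service and patience are general, the available long-time results are at the fluid scale [16, 17, 18]. Fluid limits for loss systems appear in [19].

**New results.**

1. The limit in the main theorem of [1] holds uniformly in $t\in[0,\infty)$, and also for non-phase-type service (Theorem 1(c) and the Corollary).
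2. Stationary G/GI/n+GI queues converge at the diffusion scale, at critical load (Theorem 1(d)) and in overload (Theorem 2).
3. At critical load, $f$ may be any nondecreasing function, possibly discontinuous or infinite. This covers deterministic deadlines and the loss system G/GI/n/n.

Our service class strictly contains that of [13], although [13] treats a richer state descriptor. On bounded intervals, [3, 6] allow service laws that we exclude. We prove no convergence rate.

## 2. Model and theorems

There are $n$ servers, working first-come first-served and never idling while a customer waits. At time 0 finitely many customers are present, with arbitrary residual service and patience times. The arrival process $E=E_n$ may have batches and may depend on the initial state.

Patience times of new arrivals are i.i.d. in $[0,\infty]$ and independent of the initial state and arrivals. Put $F_n(y)=P(\text{patience}<y)$. A customer is served if and only if the offered wait does not exceed their patience. The $k$th service begun after time 0 starts at $\tau_k$ and lasts $v_k$. The $v_k$ are i.i.d. with distribution function $G$, independent of the initial state, arrivals and patience times.

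Write $\bar G=1-G$ and $\bar G_e(x)=\int_x^\infty\bar G$. At time $t$, let $N_n(t)$ be the number in the system, $Q_n(t)$ the number waiting and $V_n(t)$ the virtual waiting time. Let $S_n(t)$ count the customers in service at time 0 who are still in service. Set
$$\hat N_n=\frac{N_n-n}{\sqrt n},\qquad \hat S_n=\frac{S_n-n\bar G_e}{\sqrt n},\qquad \hat E_n(t)=\frac{E_n(t)-\lambda_nt}{\sqrt n},$$
where $\lambda_n=\rho n-\beta\sqrt n+o(\sqrt n)$.

We write $\phi(s,t]=\phi(t)-\phi(s)$, and osc for oscillation. Convolution kernels live on $[0,\infty)$. Process limits are continuous and convergence is locally uniform. $W$ is a standard Brownian motion. Constants implicit in $\lesssim$ do not depend on $n$, time or the initial state.

**(G) Service.** $G$ has mean 1 and a density $g\le g^*$, where $g^*$ is bounded, nonincreasing and satisfies $\int_0^\infty x^2g^*(x)\,dx<\infty$.

We assume (G) throughout. It covers phase-type, lognormal, uniform and finite-variance Pareto laws.

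**(A) Arrivals.** We have $\mathbb E(\operatorname{osc}_{[s,t]}\hat E_n)^2\lesssim 1+t-s$. For some $\sigma\ge0$ and every $t_n\to\infty$, $\hat E_n(t_n+\cdot)-\hat E_n(t_n)\Rightarrow\sigma W$ on $\mathbb R$.

This holds for an ordinary or stationary rate-one renewal process with finite variance, run at speed $\lambda_n$. To see this, restart it at the next renewal and use that the residual time has bounded mean.

### Critical load

**(P) Patience.** We have $\rho=1$, and $\sqrt nF_n(x/\sqrt n)\to f(x)$ for $x$ in a countable dense set $\mathcal D$. Here $f:\mathbb R\to[0,\infty]$ is nondecreasing and vanishes on $(-\infty,0)$.

By Helly's theorem, every sequence $(F_n)$ has a subsequence of this kind. In [1], $f(x)=\alpha x^+$. Put $x_\infty=\sup\{x:f(x)<\infty\}$.

**(I) Initial state.** We have $(\hat N_n(0),\hat S_n,\hat E_n)\Rightarrow(X_0,S,\sigma W)$, with $\hat S_n$ converging uniformly on $[0,\infty)$, $S(\infty)=0$ and $X_0\le x_\infty$. The number of initially waiting customers who abandon is $o_P(\sqrt n)$.

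By Donsker's theorem for empirical processes, the hypotheses of Theorem 1 of [1] imply (I).

For continuous $X$ and $K$, we write $dK\in f(X)\,dt$ if, for all $x$ and $s<t$,
$$\begin{aligned}X<x\text{ on }(s,t)&\ \Longrightarrow\ K(s,t]\le f(x)(t-s),\\ X>x\text{ on }(s,t)&\ \Longrightarrow\ K(s,t]\ge f(x)(t-s).\end{aligned}$$
For finite continuous $f$ this means $dK=f(X)\,dt$. If $f=\infty$ on $(0,\infty)$, it means reflection at 0.

Let $u=\sum_{k\ge1}g^{*k}$ be the renewal density, and let $\nu=u-1$. Let $M^0$ on $[0,\infty)$ and $M^*$ on $\mathbb R$ be continuous centered Gaussian processes, independent of $(X_0,S,W)$. For $s\le t$, their respective covariances are
$$\int_0^sG(x)\bar G(x+t-s)\,dx\qquad\text{and}\qquad\int_0^\infty G(x)\bar G(x+t-s)\,dx.$$
Put $\xi(t)=\sigma W(t)-\beta t$. The limit equation for continuous $(X,K)$, with $K(0)=0$, is
$$X(s,t]=(\xi-K-M-\nu*e)(s,t]-\int_s^te,\qquad e=M-X^-,\qquad dK\in f(X)\,dt.\tag{1}$$
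It is a form of Reed's idle-time equation [2]. We use two versions.

- The *one-sided* equation is on $[0,\infty)$, with $X(0)=X_0$, $M=M^0-S$, and $e=0$ at negative times.
- The *two-sided* equation is on $\mathbb R$, with $M=M^*$. A solution is *admissible* if $\sup_t\mathbb EX^-(t)<\infty$ and the family $\{X(t)\}$ is tight. No adaptedness is required.

Define the queue as seen from time $t$ by
$$\mathcal X_n^t(r)=\Big(\hat N_n(t+r),\ \sqrt nV_n(t+r),\ n^{-1/2}\#\{\text{abandonments in }(t,t+r]\}\Big),\qquad r\ge0.$$
For a solution of (1), put $\mathcal X^t(r)=(X(t+r),X^+(t+r),K(t,t+r])$. Let $d$ denote the Prokhorov distance between laws, using the Skorokhod topology for processes.

**Theorem 1.** Assume (P).

(a) Under (I), the one-sided equation has a pathwise unique solution, and $\mathcal X_n^0\Rightarrow\mathcal X^0$.

Assume also (A).

(b) The two-sided equation has an admissible solution if and only if $\beta+f(\infty)>0$. This solution is pathwise unique and stationary. Write $\mathcal X^*$ for its process $\mathcal X^0$.

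(c) If $\beta+f(\infty)>0$ and (I) holds, the one-sided solution satisfies
$$\lim_{n\to\infty}\ \sup_{t\ge0}\ d(\mathcal X_n^t,\mathcal X^t)=0,\qquad \mathcal X^t\Rightarrow\mathcal X^*\quad(t\to\infty).$$

(d) If $\beta+f(\infty)>0$, then for arbitrary initial states
$$\lim_{n\to\infty}\limsup_{t\to\infty}d(\mathcal X_n^t,\mathcal X^*)=0.$$
In particular, any sequence of stationary versions converges to $\mathcal X^*$.

**Corollary.** For phase-type service, the scaled server-allocation process $\hat Z_n$ of [1] may be adjoined to $\mathcal X_n^t$ in (d). Under the initial conditions of [1], it may also be adjoined in (a) and (c).

### Overload

**Theorem 2.** Assume (A), $\rho>1$ and $F_n=F$. Suppose $\rho\bar F(w)=1$ for some $w>0$ at which $F$ is differentiable, with $\theta:=\rho F'(w)>0$. Let the initial states be arbitrary. The following limits hold as $t\to\infty$ and then $n\to\infty$, in the sense of Theorem 1(d).

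The process $\sqrt n(V_n(t+\cdot)-w)$ converges to a stationary Gaussian process with mean $-\beta/(\rho\theta)$ and variance
$$v=\frac1{2\theta}\left[\frac{\sigma^2}{\rho^2}+1-\frac1\rho+\frac{1+\tilde g(\theta)}{1-\tilde g(\theta)}-\frac2\theta\right],\qquad \tilde g(z)=\int_0^\infty e^{-zx}g(x)\,dx.$$
Moreover,
$$\frac{Q_n(t)-\lambda_n\int_0^w\bar F}{\sqrt n}\ \Rightarrow\ \mathcal N\Big(-\frac\beta{\rho\theta},\ v+\int_0^w(\sigma^2\bar F^2+\rho F\bar F)\Big).$$

We treat the two regimes together. At critical load set $w=0$. In overload set $f(x)=\theta x$ and $\mathcal D=\mathbb Q$.

## 3. Flow equations

### The renewal kernel

Let $\delta_0$ be the unit mass at 0. From $(\delta_0+u)*(\delta_0-g)=\delta_0$ we obtain
$$(\delta_0+\nu)*(\delta_0-g)=\delta_0-\bar G,\qquad(\delta_0+\nu)*\bar G=\bar G_e.\tag{2}$$
For integers $j\ge0$ and $x\in[j,j+1)$, put $\nu^\sharp(x)=\sup_{[j-1,j+1]}|\nu|$.

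**Lemma 1.** The function $\nu^\sharp$ is integrable.

*Proof.* This is classical renewal theory. The measure $k=\delta_0-g+\bar G$ has Laplace transform $(1-\tilde g(z))(1+z)/z$, which has no zero in $\operatorname{Re}z\ge0$. By the Paley–Wiener theorem [21, Ch. 2], $k$ therefore has a convolution inverse in $\delta_0+L^1$. By (2), $k*(\delta_0+\nu)=\delta_0-\bar G+\bar G_e$, so $\nu\in L^1$. Now take local suprema in $\nu=g-\bar G+g*\nu$ and use $g\le g^*$. ∎

Fix $h\in(0,1]$ with $G(h)\le1/2$, and put $g_1(y)=\sum_{j\ge0}g^*(y+jh)$. Then $g_1$ is nonincreasing, $g_1\ge\bar G$, and $\int(1+y)g_1(y)\,dy<\infty$.

### The queue

Let $A(t)$ count the customers who were waiting at time 0 or arrived in $(0,t]$, and who are eventually served. Let $B(t)$ count service starts in $(0,t]$, and put
$$C(t)=n-S_n(t)+\#\{k:\tau_k+v_k\le t\}.$$
There are $C-B$ idle servers, and
$$B=A\wedge C,\qquad V_n(t)=\inf\{y\ge0:C(t+y)>A(t)\}.$$

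Consider a customer arriving at time $r$ with patience $\zeta$, preceded by $k-1$ customers counted in $A$. This customer is served exactly when $C(r+\zeta)\ge k$. Thus abandonment implies $C(r+\zeta)\le A(r)$, and service implies $C(r+\zeta)>A(r-)$.

Let $E^y$ count arrivals with patience at least $y\ge0$. It follows that
$$\begin{aligned}A<C(\cdot+y)\text{ on }(s,t]&\ \Longrightarrow\ A(s,t]\ge E^y(s,t],\\ A\ge C(\cdot+y)\text{ on }(s,t]&\ \Longrightarrow\ A(s,t]\le E^y(s,t].\end{aligned}\tag{3}$$
Also,
$$\text{if a customer who arrived by time }r\text{ is waiting at time }t,\text{ then }C(t)\le A(r).\tag{4}$$

Let $a,b,c,\xi_n$ be obtained from $A,B,C,E^w$ by subtracting $nt$ and dividing by $\sqrt n$. Following [20, 2], define the service noise
$$M_n^0(t)=n^{-1/2}\sum_k\big(1\{\tau_k+v_k\le t\}-G(t-\tau_k)\big),\qquad M_n=M_n^0-\hat S_n.$$
Extend these scaled functions by zero to negative times. Since $\int_0^tG=t-1+\bar G_e(t)$, we have $c=g*b+M_n$. With $e=M_n-(c-b)$, this reads $b=g*b+e$. Hence $b=e+u*e$.

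### Flows

A *flow* consists of càdlàg functions $a,c,m,M,\xi$ on $\mathbb R$ such that, with $b=a\wedge c$, $I=c-b$ and $e=M-I$:

- **(F1)** $m(s,t]=\int_s^te$ and $c=m+M+\nu*e$.
- **(F2)** $a$ has no downward jumps, and $a(s,t]\ge\xi(s,t]$ whenever $a<c$ on $(s,t]$.

Its local noise level is
$$U(t)=\sup_{[t-1,t]}|M|+\operatorname{osc}_{[t-1,t]}\xi.$$
We require either that all the functions vanish at negative times, or that they are random with $\sup_t\mathbb E(I(t)+U(t))<\infty$. In the second case all assertions hold almost surely. In both cases the convolutions below converge absolutely.

The queue is a flow, by the preceding computation and (3) with $y=0$.

A one-sided or admissible solution of (1) also gives a flow. Define $m$ and $c$ by (F1), and set $a=X+c$. Then $I=X^-$ and $da=d\xi-dK$, and $K$ is constant wherever $X<0$.

By (2), every flow satisfies
$$c=g*b+M,\qquad m=\bar G*b.\tag{5}$$
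Applying (F2) from the last time in $[s,t]$ at which $a\ge c$, or from $s$ if there is none, gives
$$b(t)\ge\min\Big(b(s),\inf_{[s,t]}c\Big)-\operatorname{osc}_{[s,t]}\xi.\tag{6}$$

## 4. A pathwise bound on idleness

**Proposition 2.** There is a finite measure $\kappa\ge\delta_0$ on $[0,\infty)$, depending only on $G$, such that every flow satisfies
$$U(t)+I(t)+|\nu*e(t)|+\operatorname{osc}_{[t-1,t]}c\ \le\ \Psi(t):=\kappa*U(t)\qquad\text{for all }t.$$

The idea is that, apart from noise, *total* future idleness is bounded by a weighted *average* of past idleness. Averaging over a long window turns this into a contraction.

*Proof.* **Step 1: the past.** Fix $s<t$. Put $\ell=m(s)$ and $p(y)=(\ell-b(s-y))^+$ for $y\ge0$. Since $b=m+e+\nu*e$ and $m'=M-I\le U$,
$$p(y)\le\int_{s-y}^sU+\big((\delta_0+|\nu|)*(I+U)\big)(s-y).\tag{7}$$

**Step 2: a lower bound on $b$.** Let $s_k=(s+kh)\wedge t$, for $k$ up to the first index at which $s_k=t$. Put
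$$\varphi_k=\sup_{[s,s_k]}(\ell-b)^+,\qquad P_k=\int_0^\infty g^*((k-1)h+y)\,p(y)\,dy.$$
For $r\in[s_{k-1},s_k]$,
$$\ell-g*b(r)\le G(h)\varphi_k+\bar G(h)\varphi_{k-1}+P_k\le\tfrac12(\varphi_k+\varphi_{k-1})+P_k.$$
By (5) and (6), $\varphi_k\le\frac12(\varphi_k+\varphi_{k-1})+P_k+U(s_k)$. Rearranging and summing over $k\ge1$ gives
$$\sup_{[s,t]}(\ell-b)^+\le p(0)+2\int g_1p+2\sum_kU(s_k).$$

**Step 3: total idleness.** By (F1) and (5),
$$\int_s^t(I-M)=\ell-m(t)=\int_0^\infty\bar G(x)(\ell-b(t-x))\,dx\le\sup_{[s,t]}(\ell-b)^++\int\bar Gp.$$
Combine this with Step 2 and (7). Since $\int(1+y)g_1<\infty$, there is a finite measure $\mu$, depending only on $G$, such that
$$\int_s^tI\le\mu*(I+U)(s)+3\sum_kU(s_k).\tag{8}$$

**Step 4: contraction.** Let $T=\max(1,2\|\mu\|)$ and $J(t)=\int_{t-T}^tI$. Integrate (8) over $s\in[t-2T,t-T]$. This gives
$$J(t)\le T^{-1}\mu*J(t-T)+\kappa_1*U(t)$$
for a finite measure $\kappa_1$. The kernel acting on $J$ has mass at most $1/2$, so iteration yields $J\le\kappa_2*U$ with $\kappa_2$ finite.

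The remainder in this iteration vanishes. For a flow with zero past, it is eventually zero. For a random flow, the supremum of the $j$th remainder over a compact interval has mean $O(2^{-j})$.

**Step 5: pointwise bounds.** We have
$$\sup_{[t-1,t]}|\nu*e|\le\nu^\sharp*(I+U)(t)\le\sum_{j\ge0}\nu^\sharp(j)J(t-j)+\nu^\sharp*U(t).$$
By (F1),
$$\operatorname{osc}_{[t-1,t]}c\le J(t)+3U(t)+2\sup_{[t-1,t]}|\nu*e|.$$
Finally, (6) gives $I(t)\le I(s)+\operatorname{osc}_{[t-1,t]}c+U(t)$ for $s\in[t-1,t]$. Average over $s$, and apply Step 4 and Lemma 1. ∎

By (F1), the proposition implies
$$\Big|c(s,t]-\int_s^t(M-I)\Big|\le\Psi(s)+\Psi(t),\qquad|b(s,t]|\le\int_s^t\Psi+\Psi(s)+\Psi(t).\tag{9}$$

We will also use an elementary growth bound. Suppose a process $\Xi$ on $[0,\infty)$ satisfies $\mathbb E\,\Xi(r)^2\lesssim1+r$ and $\mathbb E(\operatorname{osc}_{[r,r+1]}\Xi)^2\lesssim1$. Then $\mathbb E\sup_{[j^2,(j+1)^2]}\Xi^2\lesssim(1+j)^2$. Hence, for each $\varepsilon>0$,
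$$P\Big(\sup_{r\ge0}(|\Xi(r)|-\varepsilon r)>z\Big)\lesssim\sum_{j\ge0}\frac{(1+j)^2}{(z+\varepsilon j^2)^2}\longrightarrow0\qquad(z\to\infty).\tag{10}$$

## 5. Uniqueness for the critical limit equations

Let $X,X'$ be two solutions with the same noise. Write $\delta a,\delta b,\delta c$ for the differences of their flows. Equation (5) is preserved when a common constant is added to $a,b,c,m$.

**Lemma 3.** For every time $s$ in the domain of the equation,
$$\sup_{[s,\infty)}\max(|\delta a|,|\delta b|,|\delta c|)\le|\delta a(s)|+2\int_0^\infty g_1(y)|\delta b(s-y)|\,dy.$$

*Proof.* Where $\delta a>\delta c$, we have $X>X'$. Locally there is then a level $x$ with $X>x>X'$, so $dK\ge f(x)\,dt\ge dK'$ and $\delta a$ is nonincreasing. By symmetry, for $s\le r\le t$,
$$|\delta a(t)|\le\max\Big(|\delta a(r)|,\sup_{[r,t]}|\delta c|\Big).$$
Also $|\delta b|\le\max(|\delta a|,|\delta c|)$ and $\delta c=g*\delta b$.

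Put $\varphi_0=|\delta a(s)|$, and $\varphi_k=\sup_{[s,s+kh]}\max(|\delta a|,|\delta c|)$ for $k\ge1$. As in Step 2,
$$\varphi_k\le\tfrac12(\varphi_k+\varphi_{k-1})+\int_0^\infty g^*((k-1)h+y)|\delta b(s-y)|\,dy.$$
Rearrange and sum over $k$. ∎

Taking $s=0$ proves pathwise uniqueness for the one-sided equation.

For the two-sided equation we need some facts about $M^*$. Write $\hat g(\omega)=\tilde g(i\omega)$. Plancherel's theorem, applied to $x\mapsto1\{v_1\le x\}-G(x)$, shows that $M^*$ has spectral density
$$\frac{1-|\hat g(\omega)|^2}{2\pi\omega^2}\asymp\frac1{1+\omega^2}.\tag{11}$$
The two-sided bound holds because $G$ has a density and finite positive variance. There are three consequences.

- We have $\operatorname{Var}\int_0^tM^*\asymp t$ for $t\ge1$.
- The noise, consisting of $M^*$ and the increments of $W$, is mixing under time shifts.
- Every smooth compactly supported $\psi$ lies in the Cameron–Martin space of $M^*$, because $\int(1+\omega^2)|\hat\psi|^2<\infty$. So $M^*+\psi$ and $M^*$ have equivalent laws.

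**Proposition 4.** If $\beta+f(\infty)>0$, two admissible solutions with the same noise coincide almost surely.

*Proof.* We construct a noise event that forces both solutions to stay negative for a long time, after which they remain close. This is in the spirit of Borovkov's renovating events.

**Bounds in terms of past noise.** Choose $x>0$ and $0<\gamma<\beta+f(x)$, and put
$$\Upsilon=x+\sup_{s\le0}\Big\{\sigma W(s,0]-\gamma|s|-\int_s^0M+\Psi(s)+\Psi(0)\Big\}.$$
This is finite by (10). If $X>x$ on $(s,0]$, then $I=0$ there, and (9) gives
$$X(0)\le X(s)+\Upsilon-x-(\beta+f(x)-\gamma)|s|.$$
If $X>x$ on all of $(-\infty,0]$, this forces $X(s)\to\infty$ as $s\to-\infty$. By tightness that event has probability zero. Using the last time at which $X\le x$, we get $X^+(0)\le\Upsilon$.

Normalize $b(0)=b'(0)=0$. By (9),
$$|b(-y)|\le\Gamma(y):=\int_{-y}^0\Psi+\Psi(-y)+\Psi(0).$$
Since $\mathbb E\Gamma(y)\lesssim1+y$, we have $\int g_1\Gamma<\infty$. The same bounds hold for $X'$ and $b'$. Lemma 3 now gives
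$$\sup_{[0,\infty)}|\delta b|\le\Delta:=\Upsilon+4\int g_1\Gamma.$$
The quantities $\Upsilon,\Gamma,\Delta$ depend only on the noise up to time 0.

**A long negative stretch brings the solutions together.** Suppose $X,X'<0$ on $[1,L]$. On that interval $\delta a=\delta b$ is a constant of modulus at most $\Delta$. Subtract this constant and apply Lemma 3 at time $L$:
$$\sup_{[L,\infty)}|X-X'|\le\varepsilon_L:=8\int_{L-1}^\infty g_1(y)\big(\Delta+\Gamma((y-L)^+)\big)\,dy.$$
By dominated convergence, $\varepsilon_L\to0$ almost surely as $L\to\infty$.

**The noise can force such a stretch.** We have $a(0)=X^+(0)$, $b=a-X^+$ and $a(r,t]\le\xi(r,t]$. Insert these in $X=a-g*b-M$. For $0\le t\le L$,
$$X(t)\le H-M^+(t)+g^*(0)\int_0^tX^+,$$
where
$$H=\Upsilon+\operatorname{osc}_{[0,L]}\xi+\int g^*\Gamma+\sup_{[0,L]}M^-.$$
Gronwall's inequality gives $X(t)\le H\exp(g^*(0)L)-M^+(t)$, and likewise for $X'$. Therefore $\sup_{[L,\infty)}|X-X'|<\varepsilon$ on the noise event
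$$\mathcal G=\Big\{\varepsilon_L<\varepsilon,\ \ \min_{[1,L]}M>H\exp(g^*(0)L)\Big\}.$$

Given $\varepsilon>0$, choose $L$ with $P(\varepsilon_L<\varepsilon)>0$. Take a smooth $\psi\ge0$, supported in $[0,L+1]$ and equal to 1 on $[1,L]$. Adding $\Lambda\psi$ to $M$, with $\Lambda>0$, leaves $\varepsilon_L$ unchanged and does not increase $H$. For large $\Lambda$, the modified noise thus lies in $\mathcal G$ with positive probability. Equivalence of laws gives $P(\mathcal G)>0$.

By ergodicity, translates of $\mathcal G$ occur at arbitrarily negative integer times. Hence $|X-X'|\le\varepsilon$ on $\mathbb R$, for every $\varepsilon>0$. ∎

As in the Yamada–Watanabe argument, apply Proposition 4 to copies that are conditionally independent given the noise. This shows that an admissible solution is a measurable function of the noise and is unique in law. Its time shifts are admissible for the shifted noise, so it is stationary. The one-sided solution is likewise a function of its data.

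## 6. The service noise

Let $\mathcal F_0$ be generated by the initial state, all arrivals and all patience times. Put $\mathcal F_k=\mathcal F_0\vee\sigma(v_1,\dots,v_k)$. Then $\tau_k$ is $\mathcal F_{k-1}$-measurable, so the summands of $M_n^0$ are martingale differences in $k$.

**Lemma 5.** (i) For arbitrary initial states,
$$\mathbb E\sup_{[t,t+1]}|M_n^0|^4\lesssim1,\qquad\mathbb E\Big(\int_s^tM_n^0\Big)^2\lesssim1+t-s.$$
Moreover, $M_n^0(t_n+\cdot)$ is C-tight for every sequence $t_n$.

(ii) Suppose $t_n\to\infty$ and $B(t_n+r,t_n+r']/n\to r'-r$ in probability for all $r<r'$. Then $M_n^0(t_n+\cdot)\Rightarrow M^*$, asymptotically independently of any convergent $\mathcal F_0$-measurable data. For $t_n=0$, the same holds on $[0,\infty)$ with limit $M^0$.

*Proof.* At most $n$ of the services starting in $[t,t+h)$ last at least $h$. From the first index with $\tau_k\ge t$ onward, the $v_k$ are i.i.d. The number of starts in this interval is therefore dominated by the number of fair coin tosses needed for $n+1$ heads. Its $L^4$ norm is $O(n)$. Hence, for bounded, nonincreasing, integrable $\phi\ge0$,
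$$\Big\|n^{-1}\sum_{\tau_k\le t+1}\phi((t-\tau_k)^+)\Big\|_4\lesssim\phi(0)+\int\phi.\tag{12}$$

Let $\Sigma$ be the variable in (12) for $\phi=g^*$. For $t\le r\le r'\le t+1$,
$$\sum_k\big(G(r'-\tau_k)-G(r-\tau_k)\big)\le n\Sigma\,(r'-r).$$
Rosenthal's martingale inequality [22, Theorem 2.12] gives
$$\mathbb E|M_n^0(r,r']|^4\lesssim(r'-r)^2+(r'-r)/n.$$
So the linear interpolation of $M_n^0$ on a grid of mesh $1/n$ satisfies Kolmogorov's criterion uniformly. The largest grid increment has fourth moment $O(1/n)$.

The function $M_n^0(r)+\sqrt n\,\Sigma r$ is nondecreasing on $[t,t+1]$. Hence the interpolation error is at most the largest grid increment plus $\Sigma/\sqrt n$. Rosenthal's inequality and (12) with $\phi=\bar G$ also give $\mathbb EM_n^0(t)^4\lesssim1$. This proves the first bound and C-tightness.

The $k$th summand of $\sqrt n\int_s^tM_n^0$ has conditional variance at most $\mathbb Ev_1^2$ if $\tau_k\in[s,t]$. If $\tau_k<s$, its conditional variance is at most $(t-s)\bar G_e(s-\tau_k)$. The second bound follows from (12).

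For (ii), let $s\le t$. The conditional covariances at times $t_n+s$ and $t_n+t$ sum to
$$n^{-1}\int G(t_n+s-r)\,\bar G(t_n+t-r)\,dB(r).$$
This converges in probability to the stated covariance, with the remote past controlled by (12). The summands are $O(n^{-1/2})$, so the martingale central limit theorem [22, Corollary 3.1] applies.

The same argument applies after reweighting by uniformly bounded $\mathcal F_0$-measurable probability densities, and the limit is unchanged. This proves asymptotic independence. ∎

## 7. Tightness at late times

In this section assume (A), and either the hypotheses of Theorem 2 or (P) with $\beta+f(\infty)>0$. Define
$$X_n(t)=\frac{A(t)-C(t+w)}{\sqrt n},\qquad K_n(t)=\frac{E^w(t)-A(0,t]}{\sqrt n}.$$
Then
$$X_n(s,t]=\xi_n(s,t]-K_n(s,t]-c(s+w,t+w].\tag{13}$$

Given the arrivals, $E^y$ is a Bernoulli thinning of $E$. By Doob's inequality, its centered and scaled version satisfies the moment bound in (A), uniformly in $y$. By Donsker's theorem, for $t_n\to\infty$,
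$$\xi_n(t_n+r)-\xi_n(t_n)\Rightarrow\sigma_*W(r)-\beta r/\rho,\qquad\sigma_*^2=\sigma^2/\rho^2+1-1/\rho,\tag{14}$$
as processes in $r$.

### The effect of the initial state

Put $\iota_n(t)=\sup_{r\ge(t-1)^+}|\hat S_n(r)|$ for $t\ge0$, and $\iota_n(t)=0$ for $t<0$. Define
$$\eta_n(t)=\sup_{r\ge t}\big((\kappa+\nu^\sharp*\kappa)*\iota_n\big)(r),\qquad\Theta_n=\frac{A(0)+C(2w)}{\sqrt n}.$$
Let $\Psi^0$ be defined as $\Psi$, with $M_n^0$ in place of $M_n$. By Lemma 5 and Minkowski's inequality,
$$\Psi\le\Psi^0+\kappa*\iota_n\le\Psi^0+\eta_n,\qquad\mathbb E\sup_{[t,t+1]}(\Psi^0)^2\lesssim1.\tag{15}$$

Call a deterministic sequence $t_n\to\infty$ *late* if
$$\vartheta_n:=t_n^{-1}\Big(\Theta_n+\eta_n(0)+\int_0^{t_n}\eta_n\Big)\to0\quad\text{in probability}.$$
Fixed shifts of late sequences are late. There are two cases of interest.

- **Under (I), every $t_n\to\infty$ is late.** Indeed, $\Theta_n$ and $\eta_n(0)$ are tight, and $\lim_{T\to\infty}\limsup_nP(\eta_n(T)>\varepsilon)=0$.
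- **For arbitrary initial states, there are $T_n$ such that every sequence $t_n\ge T_n$ is late.** Indeed, for fixed $n$, the variables $\Theta_n$ and $\eta_n(0)$ are finite, and $\eta_n(t)\to0$ almost surely.

Since $\eta_n$ is nonincreasing, considering $s\ge t_n/2$ and $s<t_n/2$ separately gives
$$\eta_n(s)+\int_s^{t_n}\eta_n+\Theta_n1\{s=0\}\le2\vartheta_n(1+t_n-s),\qquad0\le s\le t_n.\tag{16}$$

**Proposition 6.** There is a function $\epsilon(z)$, tending to 0 as $z\to\infty$, such that every late sequence satisfies
$$\limsup_nP(|X_n(t_n)|>z)\le\epsilon(z).$$

*Proof.* Write $t=t_n$. For $x\in\mathcal D$, put $y=w+x/\sqrt n$ and
$$Y(r)=\frac{A(r)-C(r+y)}{\sqrt n}=X_n(r)-x-\big(c(r+y)-c(r+w)\big).\tag{17}$$
The last term is controlled by Proposition 2, (15) and (16), so it suffices to bound $Y(t)$. Write
$$\frac{E^y(r)-nr}{\sqrt n}=\tilde E(r)-d_nr,\qquad d_n=\frac{n-\lambda_n(1-F_n(y))}{\sqrt n}\to\frac\beta\rho+f(x).$$

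*Upper bound.* Choose $x>0$ with $\lim d_n>0$. If $Y(t)\ge0$, let $s=\sup\{r\in[0,t]:Y(r)<0\}$, with $s=0$ if this set is empty. Then
$$Y(s)\le\Theta_n1\{s=0\}+\operatorname{osc}_{[(s-1)^+,s]}\hat E_n.$$
For $r\in(s,t]$ we have $A(r+y)\ge A(r)\ge C(r+y)$, so $I=0$ on $(s+y,t+y]$. By (3) and (9),
$$Y(t)\le Y(s)+\tilde E(s,t]-d_n(t-s)-\int_{s+y}^{t+y}M_n+\Psi(s+y)+\Psi(t+y).$$
By (16), the terms due to the initial state are $o_P(1)(1+t-s)$, uniformly in $s$. Each remaining random term, as a process in $t-s$, satisfies the hypotheses of (10). This follows from (A), Lemma 5 and (15). The negative drift therefore gives the required upper tail bound.

*Lower bound.* If $w=0$, then $X_n^-=I\le\Psi$, and we are done.

If $w>0$, choose $x<0$ with $\lim d_n<0$. When $Y(t)<0$, let $s=\sup\{r\in[0,t]:Y(r)\ge0\}$, again with $s=0$ for the empty set. Downward jumps of $Y$ come from jumps of $c$, so $Y(s)\ge-\Theta_n1\{s=0\}-\Psi(s+y)$. By (3), (9) and $I\ge0$,
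$$Y(t)\ge Y(s)+\tilde E(s,t]+|d_n|(t-s)-\int_{s+y}^{t+y}M_n-\Psi(s+y)-\Psi(t+y).$$
Conclude as before. ∎

## 8. Passage to the limit

The next deterministic lemma handles discontinuous and infinite $f$.

**Lemma 7.** On $[s,T]$, let $X_n=\Phi_n-K_n$ be càdlàg, with $K_n(s)=0$. Suppose $\Phi_n$ converges uniformly to a continuous $\Phi$, and the largest jump of $X_n$ tends to zero.

Suppose that for each $x\in\mathcal D$ there are monotone functions $K_n^x$ with $K_n^x(r,t]\to f(x)(t-r)$ for all $r<t$. Suppose also that, for each $\varepsilon>0$ and all large $n$,
$$\begin{aligned}X_n<x-\varepsilon\text{ on }(r,t]&\ \Longrightarrow\ K_n(r,t]\le K_n^x(r,t],\\ X_n>x+\varepsilon\text{ on }(r,t]&\ \Longrightarrow\ K_n(r,t]\ge K_n^x(r,t].\end{aligned}$$
Then $(X_n,K_n)$ is bounded and asymptotically equicontinuous on compact subsets of $(s,T]$. This holds on $[s,T]$ if $\Phi(s)\le x_\infty$. Every limit satisfies $dK\in f(X)\,dt$.

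*Proof.* For $x\in\mathcal D$ with $x<x_\infty$, the function $\Phi_n-K_n^x(s,\cdot]$ converges uniformly to a continuous function. Its increments bound those of $X_n$ from above while $X_n>x+\varepsilon$, and from below while $X_n<x-\varepsilon$. Since the jumps vanish, this has three consequences.

1. The sequence $X_n$ is bounded.
2. An upcrossing of any fixed interval takes a time bounded away from zero for large $n$.
3. The same is true of a downcrossing of any fixed closed interval below $x_\infty$.

If $x_1>x_\infty$, then $X_n$ cannot stay above $x_1$ for a fixed positive time when $n$ is large. Otherwise an increment of $K_n$ would tend to infinity, contradicting boundedness. Together with property 2, this shows that $\limsup_n\sup X_n\le x_\infty$ on the stated time sets. Properties 2 and 3 then give asymptotic equicontinuity.

Suppose a limit satisfies $X<x$ on $(r,t)$. On each compact subinterval, eventually $X_n<x'-\varepsilon$ for some $x'\in\mathcal D$ with $x'<x$ and some $\varepsilon>0$. Hence $K(r,t]\le f(x)(t-r)$. The other inequality is symmetric. ∎

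### Compactness along a late sequence

Shift time by a late sequence $t_n$. By (9), (15) and (16), the increments of $b$ over bounded intervals are $O_P(1)$. So Lemma 5(ii) applies. Since $\hat S_n(t_n+\cdot)\Rightarrow0$, we get $M_n(t_n+\cdot)\Rightarrow M^*$, jointly with and independently of (14).

The process $e$ is stochastically bounded on compact intervals. By continuity of translation in $L^1$, $(\nu1_{[0,L]})*e$ is C-tight for each $L$. On $[t-1,t]$, the error from this truncation is at most
$$\int_L^\infty\nu^\sharp(x)\Psi^0(t-x)\,dx+\eta_n(t).\tag{18}$$
For $t=t_n+r$, this tends to zero in probability as $n\to\infty$ and then $L\to\infty$. Thus $\nu*e$ is C-tight. By (F1), so are the increments of $c$. Bound (18) also shows that if $e$ converges along a subsequence, then $\nu*e$ converges jointly to the convolution of $\nu$ with that limit.

Now apply Lemma 7 to (13), with
$$K_n^x=n^{-1/2}\big(E^w-E^{w+x/\sqrt n}\big),$$
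where $E^y=E$ for $y<0$. We check its hypotheses.

- The starting values are tight by Proposition 6.
- The increments of $K_n^x$ converge in probability by the binomial law of large numbers. This includes the case $f(x)=\infty$.
- The jumps of $X_n$ are bounded by those of $\hat E_n$ and $c$, and so vanish.
- The two implications follow from (3) and (17), since the last term in (17) vanishes locally uniformly. If $w=0$ and $x\le0$, they hold because $K_n$ is nondecreasing and is constant while $X_n<0$.

Using Skorokhod representation along subsequences, we conclude that
$$\big(X_n(t_n+\cdot),\ K_n(t_n+\cdot)-K_n(t_n)\big)$$
is C-tight on $\mathbb R$. Every limit satisfies $dK\in f(X)\,dt$. By Proposition 6, its marginals $\{X(t)\}$ form a tight family.

### Proof of Theorem 1

Here $w=0$ and $e=M_n-X_n^-$.

**Late times.** Suppose (A) holds and $\beta+f(\infty)>0$. By (13), (F1) and (18), every limit along a late sequence solves the two-sided equation. By (15), (16) and Fatou's lemma, $\sup_t\mathbb EX^-(t)<\infty$. So the limit is admissible. This proves existence in (b), and Section 5 shows that the whole sequence converges.

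**Bounded times.** Under (I), run the same argument on $[0,T]$. The noise level $U$ is stochastically bounded there, so Proposition 2 supplies the needed bounds without (A). Since $X_n(0)\Rightarrow X_0\le x_\infty$, Lemma 7 applies including time 0. Every limit solves the one-sided equation, whose solution is unique.

**The observed processes.** By (17), $\sqrt nV_n-X_n^+\Rightarrow0$ in both cases.

The quantity $\sqrt n(\hat N_n-X_n)$ counts the waiting customers who will abandon. Fix $\varepsilon>0$. With probability tending to one, $A(t-\varepsilon)<C(t)$ for all $t\ge\varepsilon$ in the window considered. By (4), this count is then at most $\sqrt nK_n((t-\varepsilon)^+,t]$, plus $o_P(\sqrt n)$ initial customers when $t<\varepsilon$.

C-tightness of $K_n$ gives $\hat N_n-X_n\Rightarrow0$. For the same reason, the scaled abandonment count and the increment of $K_n$ are asymptotically equal.

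This proves (a), and it shows that $\mathcal X_n^{t_n}\Rightarrow\mathcal X^*$ for every late sequence. Part (d) follows from the second description of late sequences.

**Part (c).** Given $t_k\to\infty$, use (a) to choose increasing $n_k$ with $d(\mathcal X_{n_k}^{t_k},\mathcal X^{t_k})\to0$. Under (I), every divergent sequence is late, so $\mathcal X^{t_k}\Rightarrow\mathcal X^*$.

Any sequence $t_n\ge0$ has a subsequence that is bounded or tends to infinity. Along it, $d(\mathcal X_n^{t_n},\mathcal X^{t_n})\to0$. In the first case this follows from (a). In the second, both laws tend to that of $\mathcal X^*$. This proves uniformity.

**Necessity in (b).** Suppose $\beta+f(\infty)\le0$ and $X$ is admissible. Then $K(0,t]\le f(\infty)t$, and (9) gives
$$X(t)\ge X(0)+\sigma W(t)-\int_0^tM^*-\Psi(0)-\Psi(t).$$
The centered Gaussian term has variance tending to infinity, while $\Psi$ is stationary. This contradicts tightness. ∎

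### Proof of the Corollary

Let $\pi_j(x)$ be the probability that a service is in phase $j$ at time $x$ after it starts. Let $Z_{n,j}$ count customers in phase $j$, so that $\hat Z_{n,j}=(Z_{n,j}-n\int_0^\infty\pi_j)/\sqrt n$. Integration by parts gives
$$\hat Z_{n,j}(t)=\hat S_{n,j}(t)+M_{n,j}(t)+\int_0^\infty\pi_j'(x)\big(b(t-x)-b(t)\big)\,dx.$$
Here $\hat S_{n,j}(t)$ is the scaled phase-$j$ count of the customers initially in service, centered at $n\int_t^\infty\pi_j$. The term $M_{n,j}$ is the scaled sum of the centered phase indicators of later services.

Replace $v_k$ by the whole phase path in the filtration of Section 6. The martingale argument of Lemma 5(ii) then gives joint finite-dimensional convergence of $M_n^0$ and the $M_{n,j}$.

Under the initial conditions of [1], the $\hat S_{n,j}$ converge jointly with $\hat S_n=\sum_j\hat S_{n,j}$ by the central limit theorem, and they vanish along $t_n\to\infty$. For arbitrary initial states they vanish after enlarging $T_n$. The integral converges by (9), (15), (16) and the exponential decay of $\pi_j'$. Since $X$ is a function of the noise, the joint finite-dimensional limits are determined.

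For tightness, use the system equations of [1, Section 4.2] on the window considered. They express the increments of $\hat Z_n$ as a linear combination of three kinds of terms:

- increments of $b$;
- the integral of $\hat Z_n$;
- diffusion-scaled centered random walks and Poisson processes, run on C-tight fluid-scaled clocks.

Gronwall's inequality gives C-tightness. The deductions of (c) and (d) are unchanged. ∎

## 9. Proof of Theorem 2

It suffices to prove convergence along late sequences.

**Waiting time.** For $r\in[t_n,t_n+w/2]$, Proposition 6 and the bound on the increments of $c$ give
$$A(r)\ge A(t_n)=C(t_n+w)+O_P(\sqrt n)\ge C(r)+nw/2-O_P(\sqrt n).$$
The same holds for fixed shifts of $t_n$. So, with probability tending to one, $I=0$ throughout any bounded window around $t_n$.

By (F1) and (18), the increments of $c$ converge to those of
$$R(t)=M^*(t)+\nu*M^*(t)+\int_0^tM^*.$$
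By the compactness argument of Section 8, every limit of $X_n(t_n+\cdot)$ has tight marginals and satisfies
$$dX(t)=-(\beta/\rho+\theta X(t))\,dt+\sigma_*\,dW(t)-dR(t+w).$$
Solve from time $s$ and let $s\to-\infty$. This gives
$$X(t)=-\frac\beta{\rho\theta}+\int_{-\infty}^te^{-\theta(t-r)}\big(\sigma_*\,dW(r)-dR(r+w)\big),\tag{19}$$
with the integral defined by parts. This process is stationary and Gaussian. By (17), it is also the limit of $\sqrt n(V_n(t_n+\cdot)-w)$.

By (2), $1+i\omega(1+\hat\nu)=i\omega/(1-\hat g)$. With (11), the spectral density of $dR$ is therefore
$$\frac{1-|\hat g|^2}{2\pi|1-\hat g|^2}=\frac{1+2\operatorname{Re}\hat\nu}{2\pi}.$$
Integrating against $(\theta^2+\omega^2)^{-1}$ shows that
$$\operatorname{Var}X(t)=\frac{\sigma_*^2+1+2\tilde\nu(\theta)}{2\theta},\qquad\tilde\nu(\theta)=\frac{\tilde g(\theta)}{1-\tilde g(\theta)}-\frac1\theta.$$
This equals $v$.

**Queue length.** Write $t=t_n$ and $x=X_n(t-w)$. Let $\Pi_n$ count the arrivals in $(t-w,t]$ whose patience exceeds their age at time $t$. For $\varepsilon>0$, put
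$$r_1=t-w-\frac{x+\varepsilon}{\sqrt n},\qquad r_2=t-w-\frac{x-\varepsilon}{\sqrt n}.$$
The increments of $a$ are C-tight, so $A(r_1)<C(t)<A(r_2)$ with probability tending to one. By (4), nobody who arrived by $r_1$ is waiting at time $t$. Nobody who arrived after $r_2$ has started service. The arrivals in between number $2\rho\varepsilon\sqrt n+o_P(\sqrt n)$.

Consider any interval within $O(n^{-1/2})$ of $t-w$. The number of its arrivals whose patience exceeds their age is $n$ times its length, up to $o_P(\sqrt n)$. This holds uniformly, by (14) and comparison with $E^{w\pm z/\sqrt n}$ for large fixed $z$. Letting $\varepsilon\downarrow0$ gives
$$Q_n(t)=\Pi_n+\sqrt n\,X_n(t-w)+o_P(\sqrt n).$$

Given the arrivals, $\Pi_n$ is a sum of independent Bernoulli variables. Its conditional variance divided by $n$ tends to $\rho\int_0^wF\bar F$. Center its conditional mean at $\lambda_n\int_0^w\bar F$ and divide by $\sqrt n$. By (A) and integration by parts, the result converges to a centered normal variable of variance $\sigma^2\int_0^w\bar F^2$.

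These two limits are independent of each other, by the conditional central limit theorem. They are independent of the limit of the increments of $\xi_n$ before $t-w$, which involve earlier arrivals and different patience times. They are independent of $M^*$ by Lemma 5(ii). By (19), they are therefore independent of the limit of $X_n(t-w)$. Adding means and variances completes the proof. ∎
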